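\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\title{On the Complexity of Decomposing a Polynomial\\ into a Sum of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\def\qed{\hspace*{\fill} $\Box$\par\medskip}
\newenvironment{proof}{\noindent{\it Proof. }}{{\qed}}
\newenvironment{proofof}[1]{\noindent{\it Proof of #1. }}{{\qed}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\FX}{\F\langle X\rangle}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
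\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\maketitle

\begin{abstract}
Writing a homogeneous polynomial as one product is polynomial factorization. We study the problem of writing it as a sum of $k$ products. For commuting variables, its complexity has been open already for $k=2$. We prove the following.

\begin{itemize}
\item Suppose the degrees of the factors are prescribed. Then, over every field $\F$ and for every fixed $k\ge2$, the problem is polynomial-time equivalent to solving arbitrary systems of polynomial equations over $\F$. It is therefore $\NP$-complete over finite fields, $\exists\mathbb{R}$-complete over the reals, and undecidable over $\F_p(T)$. This holds even when the input is the full coefficient list of a polynomial in a bounded number of variables.

\item When the degrees are unrestricted, the least number of products is called the strength, or Schmidt rank. Deciding whether the strength is at most $k$ is $\NP$-hard, over every field and for every fixed $k\ge2$.

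\item For $n$ noncommuting variables, the strength equals the inner rank of an $n\times n$ matrix. It can be computed in deterministic polynomial time from an algebraic branching program.
\end{itemize}
\end{abstract}

\section{Introduction}\label{one}

Fix a field $\F$, with algebraic closure $\Fb$. A \emph{form} is a homogeneous polynomial, and $0$ counts as a form of every degree. A \emph{$k$-term decomposition} of a form $f$ of degree $d$ is an expression
\[
f=g_1h_1+\dots+g_kh_k
\]
in which the $g_i$ and $h_i$ are forms over $\F$ of positive degree, with $\deg g_i+\deg h_i=d$. It has \emph{type} $(d_1,d_2)$ if every $g_i$ has degree $d_1$ and every $h_i$ has degree $d_2$.

Two problems arise. The problem $\SOP_k$ asks, given $f$, $d_1$ and $d_2$, whether $f$ has a $k$-term decomposition of type $(d_1,d_2)$. The second problem leaves the degrees free. It asks whether $\str(f)\le k$, where the \emph{strength} $\str(f)$ is the least number of terms in a decomposition of $f$.

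Variables commute unless we say otherwise. Commutative forms are given in \emph{dense representation}, that is, by the list of all their coefficients. Hardness for this representation implies hardness for sparse polynomials, formulas and circuits.

We compare these problems with $\HN(\F)$, the problem of deciding whether a system of polynomial equations has a solution in $\F$. Input coefficients come from a fixed subring of $\F$ with polynomial-time arithmetic. We take the integers when $\F$ is $\mathbb{R}$ or $\mathbb{C}$, and all of $\F$ when $\F$ is finite, $\mathbb{Q}$ or $\F_p(T)$. All reductions are deterministic, polynomial-time and many-one.

\subsection*{The Commutative Decomposition Problem}

For $k=1$ it is enough to factor $f$ and inspect the degrees of its irreducible factors. Over $\mathbb{Q}$ and over finite fields this takes randomized polynomial time, even for circuits of polynomial degree \cite{Kalt}.

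For larger $k$, Bhattacharyya \cite{Bha14} gave a polynomial-time algorithm for a wide class of decomposition problems, when the degree is a constant and the field is a fixed prime field of larger characteristic. Arvind, Joglekar and Rattan \cite[Section 4]{AJR}, following \cite{Bha14}, record that without a bound on the degree the complexity of $\SOP_k$ is open even for $k=2$.

Strength goes back to Schmidt \cite{Sch85} and is the central notion in the proof of Stillman's conjecture by Ananyan and Hochster \cite{AH20}. Decompositions also govern algebraic branching programs (ABPs). A form has a homogeneous ABP with at most $k$ nodes in layer $d_1$ exactly when it has a $k$-term decomposition of type $(d_1,d-d_1)$. Kumar \cite{Kum19} proved ABP lower bounds through this connection. Gesmundo, Ghosal, Ikenmeyer and Lysikov \cite{GGIL} developed it using complete intersections contained in the hypersurface $f=0$.

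The closest hardness results concern tensors. Tensor rank is $\NP$-hard \cite{Has90}, and indeed equivalent to $\HN(\F)$ \cite{Shi16,SS18}. Slice rank is $\NP$-hard \cite{BILPS}. In those results the degree is three and the number of terms is part of the input, so they do not apply to a fixed number of terms.

\subsection*{Noncommutative Decomposition}

In the free algebra $\FX$, the least number of terms in a decomposition of a given type is the rank of a partial derivative matrix \cite{Ni91}. Using this, \cite{AJR} solves the noncommutative $\SOP$ problem in deterministic polynomial time for ABPs, and places it in $\mathrm{MA}\cap\mathrm{coNP}$ for circuits. That rank argument does not cover decompositions whose terms split the degree in different ways.

The other main question of \cite{AJR} is the factorization of general, inhomogeneous elements of $\FX$. Arvind and Joglekar \cite{AJ22} solved it for formulas over finite fields. The present paper does not contribute to that question.

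\subsection*{Our Results}

\begin{itemize}
\item For every field and every fixed $k\ge2$, the problem $\SOP_k$ is equivalent to $\HN(\F)$ (Theorem~\ref{thm-sop}). This settles the question from \cite{AJR} stated above. One product can be found by factoring, but two products already encode arbitrary polynomial systems.

\item For every field and every fixed $k\ge2$, deciding whether $\str(f)\le k$ is $\NP$-hard (Theorem~\ref{thm-str}). This is tight over finite fields. Over infinite fields we do not obtain equivalence with $\HN(\F)$.

\item Noncommutative strength is computable in deterministic polynomial time for ABPs (Theorem~\ref{thm-nc}), with no bound on the number of terms.
\end{itemize}

Both hardness proofs have two steps. We first encode the source problem as the question whether a given ideal lies in an ideal generated by two forms. We then pack the given ideal into one form $\sum_H u_HH$, which is linear in new variables $u_H$.

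\section{Decomposition with Prescribed Degrees}\label{two}

\begin{theorem}\label{thm-sop}
Let $\F$ be any field and fix $k\ge2$. Then $\SOP_k$ over $\F$ and $\HN(\F)$ reduce to each other. This remains true if $\SOP_k$ is restricted to forms in $k(k+1)^2+2k+3$ variables, which is $25$ variables for $k=2$.
\end{theorem}

Hilbert's tenth problem over $\F_p(T)$ is undecidable \cite{Phe91,Vid94}, so we obtain the following.

\begin{corollary}
For every fixed $k\ge2$, the problem $\SOP_k$ is $\NP$-complete over each finite field, $\exists\mathbb{R}$-complete over $\mathbb{R}$, and undecidable over $\F_p(T)$. Over $\mathbb{Q}$ it is equivalent to Hilbert's tenth problem for $\mathbb{Q}$.
\end{corollary}

We use some standard facts here and in Section~\ref{three}. For (a) see \cite[Chapters 10, 17 and 18]{Eis}, and for (d) see \cite[Section 12.3]{Ful}.

\begin{fact}\label{facts}
Let $S$ be a polynomial ring in $n$ variables over a field. Let $I$ be a proper ideal generated by forms $g_1,\dots,g_r$.
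\begin{itemize}
\item[(a)] Every minimal prime of $I$ has height at most $r$. If $I$ has height $r$, then:
\begin{itemize}
\item every associated prime of $I$ has height $r$;
\item a relation $\sum_i g_ih_i=0$ forces every $h_i$ to lie in $I$;
\item if $S/I$ is finite over the subring generated by $n-r$ of the variables, then it is a graded free module over that subring.
\end{itemize}
\item[(b)] If $r=2$, every associated prime of $I$ has height at most $2$.
\item[(c)] Suppose all associated primes of $I$ have height less than $s$. If $Hw_l^{e}\in I$ for $s$ distinct variables $w_1,\dots,w_s$, then $H\in I$.
\item[(d)] If all the $g_i$ have degree $a$, each irreducible component of their projective zero set has degree at most $a^r$.
\end{itemize}
\end{fact}

For (b), write $g_i=cb_i$ with $b_1,b_2$ coprime. Then $S/I$ is an extension of $S/(c)$ by $S/(b_1,b_2)$. For (c), if $H\notin I$ then $(I:H)$ lies in an associated prime of $I$, although it has height at least $s$.

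\subsection{From equations to an ideal}

Factorization modulo a prime power is far from unique; see for example \cite{vzGH}. We use this freedom modulo $z^a$, storing a solution of a polynomial system in the coefficients of a common divisor.

\begin{lemma}\label{lem-encode}
From an instance $\Sigma$ of $\HN(\F)$ one can compute in polynomial time an integer $a$, in unary, and forms $G_1,\dots,G_m\in\F[x,y,z]$ with the following properties. All the $G_j$ have degree less than $5a$, and $G_1=z^a$, $G_2=y^{4a}$. Moreover, $\Sigma$ has a solution in $\F$ if and only if there is a form $g\in\F[x,y,z]$ of degree $a$ with
\[
G_1,\dots,G_m\in(z^a,g).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a normal form.} After adding unknowns, each equation of $\Sigma$ is either linear or of the shape $\xi_i\xi_j=\xi_l$ with $i\ne j$. If the characteristic is not $2$, rewrite the latter as $2\xi_i\xi_j-2\xi_l=0$. In characteristic $2$, replace it by
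\[
\xi_j^2-\eta=0,\qquad 3\xi_i^2\eta-\xi_l^2=0,
\]
where $\eta$ is a new unknown. This is equivalent, because squaring is injective. So we may assume that the unknowns are $\xi_1,\dots,\xi_n$, and that each equation sets to zero a linear combination of the expressions
\begin{equation}\label{five-types}
1,\qquad \xi_i,\qquad \xi_i^2,\qquad 2\xi_i\xi_j,\qquad 3\xi_i^2\xi_j\qquad(i\ne j).
\end{equation}

Put $b=3n^2+1$ and $\sigma_i=i+bi^2+b^2i^3$. For each $e\le3$, a sum of $e$ of the $\sigma_i$ determines the first three power sums of the indices, and hence the multiset of indices. Put
\[
\tau=\sigma_n,\qquad \mu_i=y^{\sigma_i}z^{\tau-\sigma_i},\qquad p_\xi=\sum_{i=1}^n\xi_i\mu_i .
\]
Then the five expressions in (\ref{five-types}) are, in order, the coefficients of
\begin{equation}\label{five-monos}
1 \text{ in } p_\xi^0,\qquad \mu_i\text{ in }p_\xi,\qquad \mu_i^2\text{ in }p_\xi^2,\qquad \mu_i\mu_j\text{ in }p_\xi^2,\qquad \mu_i^2\mu_j\text{ in }p_\xi^3 .
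\end{equation}

\emph{Step 2: equations in one unknown.} Put $c=3\tau+1$, $a=4c$ and $\Lambda=\F[y,z]/(y^a,z^c)$. For a monomial $\mu=y^iz^j$ with $i<a$ and $j<c$, let $\mu^*=y^{a-1-i}z^{c-1-j}$. The monomials $\mu^*$ form a basis of $\Lambda$. For any polynomial $q=\sum_\nu q_\nu\nu$ we have
\begin{equation}\label{dual}
\mu^*q=\sum_{\nu\mid\mu}q_\nu\,(\mu/\nu)^*\quad\text{in }\Lambda .
\end{equation}
Consider the following equations in $\Lambda$, for one unknown $p\in\F[y,z]$.
\begin{itemize}
\item[(i)] $\mu^*p=0$, for every monomial $\mu$ of degree at most $\tau$ other than $\mu_1,\dots,\mu_n$.
\item[(ii)] Each equation of $\Sigma$, with every ``coefficient of $\mu$ in $p_\xi^e$'' from (\ref{five-monos}) replaced by $\mu^*p^e$.
\end{itemize}
By (\ref{dual}), $p$ satisfies (i) exactly when, for some $\xi\in\F^n$, it is $p_\xi$ plus terms of degree greater than $\tau$. In that case $p^e$ is $p_\xi^e$ plus terms of degree greater than $e\tau$. So if $\mu$ has degree $e\tau$ with $e\le 3$, then $\mu^*p^e$ equals $1^*$ times the coefficient of $\mu$ in $p_\xi^e$. Thus (ii) says exactly that $\xi$ solves $\Sigma$.

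\emph{Step 3: the forms.} Each equation in (i) and (ii) has the shape $\sum_{e=0}^3h_ep^e=0$, with $h_e\in\F[y,z]$ of degree less than $a+c$. Associate with it the polynomial
\begin{equation}\label{lift}
\sum_{e=0}^3h_e\,z^{(3-e)c}\,y^{ea},
\end{equation}
which has degree less than $5a$. Let $G_1=z^a$, $G_2=y^{4a}$ and $G_3=z^{3c}y^a$. Let $G_4,\dots,G_m$ be the polynomials (\ref{lift}), homogenized with the variable $x$.

Suppose that $g\in\F[y,z]$ is monic of degree $a$ in $y$. Then $B=\F[y,z]/(z^a,g)$ is free over $\F[z]/(z^a)$, with basis $1,y,\dots,y^{a-1}$. In particular, multiplication by $z^{3c}$ on $B$ has kernel $z^cB$. Suppose moreover that $g=y^a-z^cp$. Then $B/z^cB=\Lambda$, and (\ref{lift}) equals $z^{3c}\sum_eh_ep^e$ in $B$. Hence
\begin{equation}\label{equiv}
\text{(\ref{lift}) vanishes in }B\iff \sum_e h_ep^e=0\text{ in }\Lambda .
\end{equation}

Let $\xi$ solve $\Sigma$, and take the form $g=y^a-z^cx^{3c-\tau}p_\xi$. After setting $x=1$, every $G_j$ vanishes in $B$. For $j\le3$ this follows from $y^a=z^cp_\xi$ and $z^{4c}=0$, and for $j\ge4$ it follows from (\ref{equiv}). The ring $\F[x,y,z]/(z^a,g)$ is graded free over $\F[x]$. So a form that vanishes in it after setting $x=1$ is already zero, and $G_j\in(z^a,g)$ for all $j$.

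Conversely, let $g$ be a form of degree $a$ with all $G_j\in(z^a,g)$. From $G_2$ we see that $g(x,y,0)$ divides $y^{4a}$. After scaling, $g$ is therefore monic of degree $a$ in $y$. Set $x=1$. Since $G_3$ vanishes in $B$, so does $z^{3c}(y^a-g)$. The polynomial $y^a-g$ has degree less than $a$ in $y$, so it must be divisible by $z^c$. Hence $g=y^a-z^cp$ for some $p$. By (\ref{equiv}), $p$ satisfies (i) and (ii), so $\Sigma$ has a solution.
\end{proof}

\subsection{From the ideal to a single form}

Take new variables $t_3,\dots,t_k$ and $w_0,\dots,w_k$. Append $t_3^a,\dots,t_k^a$ to the list of Lemma~\ref{lem-encode}, and call the longer list $G_1,\dots,G_m$ again. Let $V=\{y,z,t_3,\dots,t_k\}$, a set of $k$ variables. Let $R$ be the polynomial ring over $\F$ in $x$, $V$ and $w_0,\dots,w_k$. Put
\[
L=5ka^{k+1},\qquad D=(m+k+1)L,
\]
and define the following forms of degree $D$ in $R$:
\[
\Gamma=\sum_{j=1}^mG_j\,w_0^{jL}w_1^{D-jL-\deg G_j},\qquad
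\cM=\{v^{iL}w_l^{D-iL}\mid v\in V,\ 1\le i\le k+1,\ 0\le l\le k\}.
\]
With one new variable $u_H$ for each $H\in\cM\cup\{\Gamma\}$, set
\[
f=\sum_{H\in\cM\cup\{\Gamma\}}u_HH .
\]

\begin{lemma}\label{lem-pack}
The form $f$ has a $k$-term decomposition of type $(a,D+1-a)$ if and only if a form $g$ as in Lemma~\ref{lem-encode} exists.
\end{lemma}

\begin{proof}
Suppose $g$ exists. The ideal $(z^a,g,t_3^a,\dots,t_k^a)$ contains every $G_j$, and hence contains $v^L$ for each $v\in V$. So it contains $f$. Taking homogeneous parts gives the decomposition.

Conversely, let $f=\sum_{j=1}^kg_jh_j$ have the stated type. Expand
\[
g_j=g_j^0+\sum_Hu_Hg_{j,H}+(\text{terms of degree at least two in the }u_H),
\]
where $g_j^0$ and $g_{j,H}$ are forms in $R$ of degrees $a$ and $a-1$. Expand $h_j$ in the same way. Comparing the terms of degree zero and one in the $u_H$ gives
\begin{equation}\label{u-parts}
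\sum_jg_j^0h_j^0=0,\qquad H=\sum_j\bigl(g_j^0h_{j,H}+g_{j,H}h_j^0\bigr)\quad\text{for all }H\in\cM\cup\{\Gamma\}.
\end{equation}
Let $I=(g_1^0,\dots,g_k^0)\subseteq R$.

\begin{claim}\label{clm-rad}
Every $v\in V$ vanishes on the projective zero set of $I$ over $\Fb$.
\end{claim}

Suppose that $v$ does not vanish on some irreducible component $Z$ of this set. By Fact~\ref{facts}, $Z$ has codimension at most $k$ and degree at most $a^k$. If all the ratios $w_l/v$ were constant on $Z$, then $Z$ would lie in $k+1$ independent hyperplanes. So $w/v$ is nonconstant on $Z$ for some $w=w_l$.

Let $M_i=v^{iL}w^{D-iL}$ for $1\le i\le k+1$. By (\ref{u-parts}), we have $M_i=\sum_jg_{j,M_i}h_j^0$ on $Z$. The matrix $(g_{j,M_i})$ has $k+1$ rows, indexed by $i$, and only $k$ columns. Apply Cramer's rule to it over the coordinate ring of $Z$. This gives forms $\gamma_1,\dots,\gamma_{k+1}$ of a common degree $\delta\le k(a-1)$, not all vanishing on $Z$, with
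\[
\sum_i\gamma_iM_i=0\quad\text{on }Z .
\]

On the normalization of $Z$, choose a prime divisor along which $v/w$ has nonzero order. For a form $\gamma$ that does not vanish on $Z$, let $\nu(\gamma)$ be the multiplicity of this prime divisor in the divisor cut out by $\gamma$. The latter is effective, of degree $\deg\gamma\cdot\deg Z$. Hence $0\le\nu(\gamma_i)\le\delta a^k<L$ whenever $\gamma_i$ does not vanish on $Z$. For these $i$, the numbers
\[
\nu(\gamma_iM_i)=\nu(\gamma_i)+iL\bigl(\nu(v)-\nu(w)\bigr)+D\nu(w)
\]
are pairwise distinct. So the sum $\sum_i\gamma_iM_i$ cannot vanish on $Z$. This contradiction proves the claim.

By Claim~\ref{clm-rad}, $I$ contains a power of each $v\in V$, so it has height $k$. Fact~\ref{facts}(a) and the first equation in (\ref{u-parts}) now give $h_j^0\in I$ for all $j$. The second equation then gives $\Gamma\in I$.

Also by Fact~\ref{facts}(a), $R/I$ is a graded free module over $\F[x,w_0,\dots,w_k]$. In a homogeneous basis, the coordinates of $G_j$ are forms of degree at most $\deg G_j<L$. So the coordinates of the $j$th summand of $\Gamma$ involve only powers $w_0^e$ with $jL\le e<(j+1)L$. Different summands therefore cannot cancel, and $G_j\in I$ for every $j$.

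In particular, the $k-1$ independent forms $z^a,t_3^a,\dots,t_k^a$ lie in the span of $g_1^0,\dots,g_k^0$. Hence $I=(z^a,t_3^a,\dots,t_k^a,g')$ for some form $g'$ of degree $a$. Setting all $t_i$ and $w_l$ to zero turns $g'$ into the required form $g$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm-sop}}
The form $f$ has $k(k+1)^2+2k+3$ variables, and for fixed $k$ its degree is polynomial in the size of $\Sigma$. So its dense representation can be written down in polynomial time. Lemmas~\ref{lem-encode} and~\ref{lem-pack} then reduce $\HN(\F)$ to $\SOP_k$.

For the other direction, treat the coefficients of the $g_i$ and $h_i$ as unknowns. None of these forms has more coefficients than $f$. So $f=\sum_ig_ih_i$ is a system of quadratic equations of polynomial size.
\end{proofof}

\section{Decomposition with Unrestricted Degrees}\label{three}

The form built in Section~\ref{two} lies in the ideal $(y,z,t_3,\dots,t_k)$, so it always has strength at most $k$. Unrestricted degrees therefore need a different construction.

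\begin{theorem}\label{thm-str}
Let $\F$ be any field and fix $k\ge2$. It is $\NP$-hard to decide whether a form in $O(k^2)$ variables, given in dense representation, has strength at most $k$. If $\F$ is finite, the problem is $\NP$-complete.
\end{theorem}

We reduce from Exact Cover \cite{Kar72}. An instance consists of distinct nonempty sets $S_1,\dots,S_m\subseteq[n]$. The question is whether some subfamily covers each element exactly once. By adding a new element together with its singleton, we may assume that $n\ge2$ and that some element lies in only one set. Then any nonempty subfamily that covers all elements equally often is an exact cover.

\subsection{Exact covers and ideals with two generators}

We work on a hypersurface of Danielewski type, on which each set $S_j$ gives a divisor. A nonempty union of these divisors will be cut out by one equation only if the corresponding sets form an exact cover. The underlying idea is the classical link between factorizations and zero-sum sequences in a class group \cite{GH06}. The proof below does not need that theory.

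Choose binary forms $\pi_1,\dots,\pi_n$ in $z_1,z_2$ over the prime field, of positive degree, whose product $P$ has no repeated factor over $\Fb$. In characteristic zero, take $\pi_i=z_1-iz_2$. In characteristic $p$, homogenize the first $n$ monic irreducible polynomials over $\F_p$. These have degree $O(\log n)$ and can be found by enumeration. Put
\[
N=\deg P\ge2,\qquad P_j=\prod_{i\in S_j}\pi_i,\qquad Q_j=P/P_j,\qquad e_j=2N-\deg P_j .
\]
In the variables $x,y,z_1,z_2,\alpha,\beta$, write $X=x^{N-1}$ and define the forms
\[
G=Xy-P,\qquad \varphi_j=X\alpha^{N+1}-P_j\beta^{e_j},\qquad \psi_j=y\beta^{e_j}-Q_j\alpha^{N+1} .
\]
Let $\Phi=\prod_j\varphi_j$, $\Psi=\prod_j\psi_j$ and $J=(G,\Phi,\Psi)$. All three generators have degree at most $2Nm$.

The form $G$ is irreducible, since it is linear in $y$ with coprime coefficients. Let $A$ be the domain $\Fb[x,y,z_1,z_2,\alpha,\beta]/(G)$. Direct expansion gives $X\psi_j+Q_j\varphi_j=\beta^{e_j}G$, so
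\begin{equation}\label{phipsi}
X\psi_j=-Q_j\varphi_j\quad\text{in }A .
\end{equation}
Inverting $x$ eliminates $y$ and gives the unique factorization domain
\[
T=A[1/x]=\Fb[x^{\pm1},z_1,z_2,\alpha,\beta].
\]
Each $\varphi_j$ is irreducible in $T$, by Eisenstein's criterion in the variable $\alpha$ at a linear factor of $P_j$. Since the sets $S_j$ are distinct, no two of the $\varphi_j$ are associates.

\begin{lemma}\label{lem-primes}
Over $\Fb$, the ideal $J$ has height at least two. A prime of height two that contains $J$ does not contain $x$, and its image in $T$ generates one of the ideals $(\varphi_j)$.
\end{lemma}

\begin{proof}
The first statement holds because $\Phi\ne0$ in $A$. A prime of height two that contains $G$ and $x$ equals $(x,\ell)$, for a linear factor $\ell$ of $P$. Modulo $(x,\ell)$, each $\psi_j$ keeps its term $y\beta^{e_j}$. So $\Psi\notin(x,\ell)$. Any other prime of height two containing $J$ gives a prime of height one in $T$ that contains $\Phi$.
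\end{proof}

\begin{lemma}\label{lem-cover}
\begin{itemize}
\item[(a)] If there is an exact cover, then $J\subseteq(G,g)$ for a form $g$ over the prime field with $0<\deg g\le2Nm$.
\item[(b)] If, over $\Fb$, $J$ lies in a proper ideal generated by two forms, then there is an exact cover.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\{S_j\mid j\in\cJ\}$ be an exact cover, and put $q=|\cJ|$ and $E=\sum_{j\in\cJ}e_j$. Then $\prod_{j\in\cJ}P_j=P$, so
\[
\prod_{j\in\cJ}\varphi_j=(-1)^qP\beta^E+X\theta
\]
for some form $\theta$. Let $g=\theta+(-1)^qy\beta^E$, which has degree $2Nq-N+1$. Since $P=Xy$ in $A$, we get $\prod_{j\in\cJ}\varphi_j=Xg$ in $A$. Also $\prod_{j\in\cJ}Q_j=P^{q-1}=(Xy)^{q-1}$ in $A$. Multiplying the equations (\ref{phipsi}) for $j\in\cJ$ and cancelling $X^q$ gives
\[
\prod_{j\in\cJ}\psi_j=(-1)^qy^{q-1}g\quad\text{in }A .
\]
Hence $\Phi,\Psi\in(G,g)$.

(b) Let $J\subseteq(a_1,a_2)$, and let $\fp$ be a minimal prime of $(a_1,a_2)$. By Fact~\ref{facts}(a) and Lemma~\ref{lem-primes}, $\fp$ has height two and corresponds to some $\varphi_{j_0}$.

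Consider a form in $\fp$ of degree at most $N$. Its image in $T$ has degree at most $N$ in $\alpha$. It is also divisible by $\varphi_{j_0}$, which has degree $N+1$ in $\alpha$. So the image is zero, and the form is a scalar multiple of $G$. Since $G\in(a_1,a_2)$, some nonzero $a_i$ has degree at most $N$. We conclude that $(a_1,a_2)=(G,g)$ for a form $g\in\fp$.

Now $g$ divides both $\Phi$ and $\Psi$ in $A$. Unique factorization in $T$ gives
\begin{equation}\label{gfactor}
g=\lambda x^{-s}\prod_{j\in\cJ}\varphi_j
\end{equation}
with $\lambda\in\Fb^{\,*}$, $s\in\mathbb{Z}$ and $j_0\in\cJ$.

Fix $i\in[n]$ and a linear factor $\ell$ of $\pi_i$, and localize $A$ at $(x,\ell)$. There $y$ and $P/\ell$ are units, so $Xy=P$ shows that $\ell$ is a unit times $x^{N-1}$. The local ring is therefore a discrete valuation ring. Its valuation $\nu$ has $\nu(x)=1$ and $\nu(\ell)=N-1$.

All the $\psi_j$ are units in this ring. Hence $\nu(g)=0$, because $g$ divides $\Psi$. By (\ref{phipsi}), $\nu(\varphi_j)=N-1-\nu(Q_j)$. This equals $N-1$ if $i\in S_j$, and $0$ otherwise. So (\ref{gfactor}) gives
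\[
s=(N-1)\cdot\bigl|\{j\in\cJ\mid i\in S_j\}\bigr| .
\]
The left side does not depend on $i$. Thus the nonempty subfamily $\cJ$ covers all elements equally often, and it is an exact cover.
\end{proof}

\subsection{The reduction}

Put $r=2k+1$ and $d=2Nm+2$. Take new variables $t_3,\dots,t_k$ and $w_1,\dots,w_r$. For $2\le\kappa\le k$, let $\cH_\kappa=\{G,\Phi,\Psi,t_3,\dots,t_\kappa\}$. With further variables $u_{H,l}$, define the form of degree $d$
\[
f_\kappa=\sum_{H\in\cH_\kappa}H\,W_H,\qquad\text{where}\quad W_H=\sum_{l=1}^ru_{H,l}\,w_l^{\,d-1-\deg H} .
\]
The reduction outputs $f_k$. In the next three lemmas we work over $\Fb$. We first treat two products.

\begin{lemma}\label{lem-two}
If $\str(f_2)\le2$, then there is an exact cover.
\end{lemma}

\begin{proof}
Let $f_2=g_1h_1+g_2h_2$, and let $g_i^0,h_i^0$ be obtained by setting all the $u_{H,l}$ to zero. As in (\ref{u-parts}), we have $g_1^0h_1^0+g_2^0h_2^0=0$. Moreover, every coefficient $Hw_l^{d-1-\deg H}$ of $f_2$ lies in the proper homogeneous ideal $\mathfrak{c}=(g_1^0,g_2^0,h_1^0,h_2^0)$.

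We show that $\mathfrak{c}$ lies in a proper ideal generated by two forms. This is clear if $g_1^0=g_2^0=0$. Otherwise write $g_i^0=cb_i$, where $b_1$ and $b_2$ are coprime forms. The relation above gives $h_1^0=sb_2$ and $h_2^0=-sb_1$ for some form $s$. So $\mathfrak{c}$ is the product of the ideals $(c,s)$ and $(b_1,b_2)$, and one of these is proper.

By Fact~\ref{facts}(b) and (c), that ideal contains $G$, $\Phi$ and $\Psi$. Now set all $w_l$ to zero and apply Lemma~\ref{lem-cover}(b).
\end{proof}

To remove the remaining products one at a time, we use the standard link between decompositions and the singular locus \cite{AH20,Kum19}.

\begin{lemma}\label{lem-sing}
The common zero set of the first partial derivatives of $f_\kappa$ has codimension at least $2\kappa$.
\end{lemma}

\begin{proof}
Let $Y_\rho\subseteq\Fb^{\,6}$ be the set of zeros of $J$ at which the Jacobian matrix of $(G,\Phi,\Psi)$ has rank $\rho$. We first check that $\operatorname{codim}Y_\rho\ge4-\rho$.

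\begin{itemize}
\item For $\rho\ge2$, this follows from Lemma~\ref{lem-primes}.
\item Let $\rho=1$. By Lemma~\ref{lem-primes}, each component of codimension two of the zero set of $J$ is given by some $\varphi_j$ on the smooth variety $\{G=0,\ x\ne0\}$. Since $\varphi_j$ is a simple factor of $\Phi$ in $T$, the rank is at least two at a general point of that component. So $Y_1$ has codimension at least three.
\item Let $\rho=0$. From $\partial G/\partial y=0$ we get $x=0$. Then $P$ and both its partial derivatives vanish, which forces $z_1=z_2=0$. The form $\Psi$ does not vanish identically on the subspace $x=z_1=z_2=0$. So $Y_0$ has codimension at least four.
\end{itemize}

Now consider a common zero of the partial derivatives of $f_\kappa$. The points where all $w_l$ vanish have codimension $r>2\kappa$, so assume that some $w_l\ne0$. The derivatives in the $u_{H,l}$ show that every $H\in\cH_\kappa$ vanishes. Hence $t_3=\dots=t_\kappa=0$, and the first six coordinates lie in some $Y_\rho$.

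The derivatives in these six variables and in the $t_i$ give $\sum_HW_H\nabla H=0$. For fixed values of the other variables, the $W_H$ are independent linear forms in the $u_{H,l}$. So this is a linear system of rank $\rho+\kappa-2$ in the $u_{H,l}$. The total codimension is at least
\[
(\kappa-2)+(4-\rho)+(\rho+\kappa-2)=2\kappa .
\]
\end{proof}

\begin{lemma}\label{lem-peel}
Let $3\le\kappa\le k$. If $\str(f_\kappa)\le\kappa$, then $\str(f_{\kappa-1})\le\kappa-1$.
\end{lemma}

\begin{proof}
Let $f_\kappa=\sum_{i=1}^\kappa g_ih_i$, with $\deg g_i\le\deg h_i$. Let $\mathfrak{a}$ be the ideal generated by the $2\kappa$ factors. By the product rule, $\mathfrak{a}$ contains all partial derivatives of $f_\kappa$. By Lemma~\ref{lem-sing} and Fact~\ref{facts}(a), all its associated primes have height $2\kappa<r$.

The derivatives $t_\kappa w_l^{d-2}$ lie in $\mathfrak{a}$ for all $l$. So $t_\kappa\in\mathfrak{a}$ by Fact~\ref{facts}(c). Hence $t_\kappa$ is a linear combination of those factors that have degree one. As $d\ge3$, these are among the $g_i$. Say that $g_1$ occurs with a nonzero coefficient.

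Set $t_\kappa$ and all $u_{t_\kappa,l}$ to zero. Then $f_\kappa$ becomes $f_{\kappa-1}$, and $g_1$ becomes a linear combination of the other $g_i$. So $f_{\kappa-1}$ lies in an ideal generated by $\kappa-1$ forms whose degrees are between $1$ and $d-1$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm-str}}
The form $f_k$ has $O(k^2)$ variables and polynomially bounded degree. For fixed $k$, its dense representation can be computed in polynomial time.

If there is an exact cover, then $f_k\in(G,g,t_3,\dots,t_k)$ by Lemma~\ref{lem-cover}(a). These $k$ generators have degrees between $1$ and $d-1$, so $\str(f_k)\le k$. Conversely, if $\str(f_k)\le k$ over $\F$, then the same holds over $\Fb$. Lemma~\ref{lem-peel} gives $\str(f_2)\le2$, and Lemma~\ref{lem-two} gives an exact cover.

Over a finite field, a decomposition is a certificate of polynomial size.
\end{proofof}

\begin{remark}
The proof shows that it is $\NP$-hard to distinguish forms of strength at most $k$ over the prime field from forms of strength greater than $k$ over $\Fb$. So allowing factors over an extension field does not make the problem easier.
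\end{remark}

\section{The Noncommutative Problem}\label{four}

Now let $X=\{x_1,\dots,x_n\}$ be noncommuting variables. Decompositions and strength in $\FX$ are defined as before. A form $f\in\FX$ of degree $d\ge2$ can be written uniquely as
\[
f=\sum_{a,b=1}^nx_af_{ab}x_b .
\]
Let $M_f$ be the $n\times n$ matrix $(f_{ab})$. Its \emph{inner rank} is the least $r$ such that $M_f$ is the product of an $n\times r$ and an $r\times n$ matrix over $\FX$.

\begin{theorem}\label{thm-nc}
The strength of $f$ equals the inner rank of $M_f$. If $\F$ is $\mathbb{Q}$ or a finite field and $f$ is given by an ABP, then $\str(f)$ can be computed in deterministic polynomial time.
\end{theorem}

\begin{proof}
Suppose $f=\sum_{i=1}^kg_ih_i$. Write $g_i=\sum_ax_aU_{ai}$ and $h_i=\sum_bV_{ib}x_b$. Then $M_f=UV$, so the inner rank is at most $k$.

Conversely, let $M_f=UV$ with inner dimension $r$. We make this factorization homogeneous by a step of Cohn's weak algorithm \cite[Chapter 2]{Cohn}. Consider the right module generated by the columns of $U$. Among its generating sets of at most $r$ nonzero vectors $u_i$, choose one that minimizes $\sum_i(1+\deg u_i)$. Let $\bar u_i$ be the homogeneous part of $u_i$ of highest degree.

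The vectors $\bar u_i$ are right linearly independent. Otherwise there is a nontrivial homogeneous relation $\sum_i\bar u_ic_i=0$. Choose a nonzero $c_i$ of least degree, and a word $\mu$ that occurs in it, with coefficient $\lambda\ne0$. Apply the right partial derivative by $\mu$, which deletes a final $\mu$ from a word and sends all other words to zero. Every nonzero $c_j$ has degree at least $|\mu|$, so we obtain
\[
\lambda\bar u_i+\sum_{j\ne i}\bar u_jc_j'=0,
\]
where $c'_j$ is homogeneous of degree $\deg u_i-\deg u_j$. Replacing $u_i$ by $\lambda u_i+\sum_{j\ne i}u_jc_j'$ either lowers its degree or makes it zero. This contradicts minimality.

By independence, the highest homogeneous part of any nonzero vector $\sum_iu_ic_i$ is a homogeneous combination of the $\bar u_i$. The columns of $M_f$ are homogeneous, so they are such combinations themselves. Thus $M_f=\bar UV'$, where $\bar U$ has columns $\bar u_i$ and each $V'_{ib}$ is homogeneous of degree $d-2-\deg u_i$. This gives the decomposition
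\[
f=\sum_i\Bigl(\sum_ax_a\bar U_{ai}\Bigr)\Bigl(\sum_bV'_{ib}x_b\Bigr),
\]
which has at most $r$ terms.

For the algorithm, homogenize the ABP, so that $f=L_1L_2\cdots L_d$ with matrices $L_i$ of linear forms. Write $L_1=(x_1,\dots,x_n)B$ and $L_d=C(x_1,\dots,x_n)^{\mathsf T}$, with scalar matrices $B$ and $C$. Then $M_f=BL_2\cdots L_{d-1}C$. This is the Schur complement, with respect to all the identity blocks, of the matrix
\[
\begin{pmatrix}
I&-L_2&&&\\
&\ddots&\ddots&&\\
&&I&-L_{d-1}&\\
&&&I&-C\\
B&&&&0
\end{pmatrix}.
\]
Inner rank equals rank over the free skew field \cite{Cohn}. So the inner rank of the displayed matrix is that of $M_f$ plus the total size of the identity blocks. Its entries have degree at most one. The inner rank of such a matrix is computable in deterministic polynomial time, over $\mathbb{Q}$ \cite{GGOW,IQS} and over finite fields \cite{IQS}.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{five}

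For commuting variables, decomposition becomes hard as soon as a second product is allowed. For noncommuting variables it remains a rank computation, however many products there are.

The main question left open is whether deciding $\str(f)\le2$ is equivalent to $\HN(\F)$ over infinite fields. The reduction in Section~\ref{two} stores a solution in a non-reduced complete intersection. Once the degrees are free, its reduced support already gives a decomposition.

Our results also separate only $k$ terms from $k+1$ terms. Is it $\NP$-hard to distinguish strength two from strength at least $K$, for every constant $K$?

Finally, the instances in Theorem~\ref{thm-sop} have $d_1$ much smaller than $d_2$, and we have made no attempt to minimize the number of variables. The balanced case $d_1=d_2$ remains to be classified, as does the case of three or four variables.

\end{document}
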